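\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\rn}{\mathbb{R}^4}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\uk}{u_k}
\newcommand{\Vk}{V_k}
\newcommand{\mk}{\mu_k}
\newcommand{\xik}{x_{i,k}}
\newcommand{\mik}{\mu_{i,k}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf Step #1:}}

\title[A short proof of quantization]{A short proof of quantization for the fourth order Liouville equation in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider sequences of solutions of $\Delta^2\uk=\Vk e^{4\uk}$ on a bounded domain of $\rn$, with $\Vk\to 1$ locally uniformly. Robert showed that, under $L^1$ conditions on $\Delta\uk$, the energy concentrates in integer multiples of $16\pi^2$. We give a short and self-contained proof of this theorem. The analysis of necks and the induction on clusters of bubbles are replaced by one pointwise estimate, obtained by comparing the logarithmic potential at a point with its value at the nearest bubble. No classification of entire solutions is needed.
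\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\rn$ be a bounded domain. We consider functions $\Vk\in C^0(\Omega)$ with
\begin{equation}\label{lim:V}
\lim_{k\to+\infty}\Vk=1\quad\hbox{in }C^0_{loc}(\Omega),
\end{equation}
and solutions $\uk\in C^4(\Omega)$ of
\begin{equation}\tag{$E$}
\Delta^2\uk=\Vk e^{4\uk}\quad\hbox{in }\Omega,
\end{equation}
where $\Delta=-\sum\partial_{ii}$. The form of $(E)$ is preserved by the rescalings $u\mapsto u(x_0+\mu\,\cdot)+\ln\mu$, and this is a source of noncompactness. For instance, the functions
$$x\mapsto\ln\frac{\sqrt{96}\,\mu}{\sqrt{96}\,\mu^2+|x|^2}$$
solve $\Delta^2u=e^{4u}$, and their energy densities $e^{4u}$ converge to $16\pi^2\delta_0$ as $\mu\to0$.

\medskip\noindent For the analogous second order equation in the plane, Br\'ezis and Merle \cite{bm} showed that blow-up occurs at finitely many points, and Li and Shafrir \cite{ls} showed that each point carries an integer multiple of the energy of one bubble. Several bubbles may collapse at the same point, see Chen \cite{chen}. In dimension four, both finiteness and quantization can fail, as shown by Adimurthi, Robert and Struwe \cite{ars}. Robert \cite{robert} recovered them by assuming that, for some nonempty open set $\omega_0\subset\subset\Omega$ and some $C>0$,
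\begin{equation}\label{hyp:delta}
\Vert\Delta\uk\Vert_{L^1(\omega_0)}+\Vert(\Delta\uk)_-\Vert_{L^1(\Omega)}\leq C\quad\hbox{for all }k\in\nn,
\end{equation}
and that the energy is bounded: for some $\Lambda>0$,
\begin{equation}\label{hyp:energy}
\limsup_{k\to+\infty}\int_K\Vk e^{4\uk}\,dx\leq\Lambda\quad\hbox{for all compact }K\subset\Omega.
\end{equation}
In \cite{robert} the last hypothesis is written $\int_\Omega\Vk e^{4\uk}\,dx\leq\Lambda$ and is applied to subsets of $\Omega$, with the tacit convention $\Vk\geq0$. In \cite{hyder,martinazzi} it is a bound on $\int_\Omega e^{4\uk}\,dx$. Both versions imply \eqref{hyp:energy}.

\begin{thm}[Robert \cite{robert}]\label{th:robert}
Assume that \eqref{lim:V}, $(E)$, \eqref{hyp:delta} and \eqref{hyp:energy} hold. Then either (i) $(\uk)$ is relatively compact in $C^3_{loc}(\Omega)$, or (ii) there are $N\geq0$, points $x_1,\dots,x_N\in\Omega$ and positive integers $\alpha_1,\dots,\alpha_N$ such that, along a subsequence,
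$$\Vk e^{4\uk}\,dx\rightharpoonup\sum_{i=1}^N16\pi^2\alpha_i\delta_{x_i}$$
as measures on $\Omega$, and $\uk\to-\infty$ locally uniformly in $\Omega\setminus\{x_1,\dots,x_N\}$.
\end{thm}

The proof in \cite{robert} first uses the analysis of \cite{ars} and Lin's classification of entire solutions \cite{lin} to extract bubbles. It then shows that no energy lies between them. This requires a pointwise bound on $\Delta\uk$, a Harnack inequality on perforated domains, and a double induction on the number of bubbles and on their mutual distances. Martinazzi \cite{martinazzi} extended this scheme to all even dimensions. Hyder \cite{hyder} obtained a more general statement: he deduces it from \cite{martinazzi,robert}, and gives a direct proof when $(\Vk)$ is bounded in $C^1_{loc}$. An induction on clusters also underlies the recent work \cite{mmm} on Palais--Smale sequences in dimension two.

\medskip\noindent Our purpose is to prove Theorem \ref{th:robert} without any of these tools. The energy bound serves only to count the concentration points, so we prove the following statement, in which no sign is imposed on $\Vk$.

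\begin{thm}\label{th:main}
Assume that \eqref{lim:V}, $(E)$ and \eqref{hyp:delta} hold. Then, along a subsequence, either (i) $(\uk)$ converges in $C^3_{loc}(\Omega)$, or (ii) there are a set $S\subset\Omega$, possibly empty and with no accumulation point in $\Omega$, and positive integers $(\alpha_x)_{x\in S}$ such that
$$\Vk e^{4\uk}\,dx\rightharpoonup\sum_{x\in S}16\pi^2\alpha_x\delta_{x}$$
as measures on $\Omega$, and $\uk\to-\infty$ locally uniformly in $\Omega\setminus S$. If \eqref{hyp:energy} also holds, then $S$ is finite.
\end{thm}

The idea is as follows. Write $\uk$ as a logarithmic potential plus a biharmonic function $h_k$. Given a point $x$, let $a$ be the center of the \emph{nearest} bubble, $\mu$ its scale and $d=|x-a|$. In the difference $\uk(x)-\uk(a)$, this bubble contributes about $-2\ln(d/\mu)$. All the remaining energy contributes at most a constant, however the other bubbles are arranged. The gradient of $h_k$ may be unbounded, but it is $O(\ln\frac1\mu)$, so $h_k$ contributes at most $Cd\ln(d/\mu)+C$. For small $d$ this is absorbed by the first term. We obtain $e^{4\uk(x)}\leq C\mu^2(\mu+d)^{-6}$, and quantization follows by integration.

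\medskip\noindent Several ingredients come from earlier work. The splitting of $\uk$, and the fact that the height of a bubble controls the size of $h_k$, appear in Hyder \cite{hyder}, building on \cite{ars}. The selection of the bubbles is the usual one \cite{dr,robert,rs}. Their energy is computed by the Pohozaev identity for integral equations, see Xu \cite{xu}, which we reprove in the case we need. Deriving decay from Green's formula is a familiar device for an isolated bubble with bounded oscillation on the boundary, see for instance \cite{bclt}. That a bound on $\Delta\uk$ in $L^1(\Omega)$ can replace the energy bound was observed by Robert \cite{robert2}. Our contribution is Proposition \ref{prop:decay}, which applies the Green's formula argument directly to an arbitrary configuration of bubbles, with no control on the oscillation of $\uk$. Beyond this we use only mean value formulas and interior estimates for linear equations.

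\medskip\noindent Section \ref{sec:split} deals with the biharmonic part, and Section \ref{sec:bubbles} with the construction of the bubbles. The pointwise estimate is in Section \ref{sec:decay}, and the theorems are proved in Section \ref{sec:proof}. Throughout, \eqref{lim:V}, $(E)$ and \eqref{hyp:delta} are in force, $C$ stands for positive constants independent of $k$, and we freely discard finitely many values of $k$.

\section{The biharmonic part}\label{sec:split}
We fix a domain $D\subset\subset\Omega$ of diameter $L$, and we may assume that $\frac12\leq\Vk\leq2$ on $D$. Let $f_k=\Vk e^{4\uk}$ in $D$ and $f_k=0$ in $\rn\setminus D$. On $D$ we write
\begin{equation}\label{def:split}
\uk=w_k+h_k,\qquad w_k(x):=\frac{1}{8\pi^2}\int_D\ln\frac{L}{|x-y|}\,f_k(y)\,dy\geq0.
\end{equation}
Since $\Delta^2\ln\frac1{|x|}=8\pi^2\delta_0$, the function $h_k$ is biharmonic in $D$.

\begin{prop}\label{prop:h}
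The sequence $(f_k)$ is bounded in $L^1(\rn)$. Moreover, there are numbers $\beta_k\geq1$ such that on each compact set $K\subset D$, with $C=C(K)$,
\begin{equation}\label{est:h}
h_k\leq C,\qquad C^{-1}\beta_k\leq1+|h_k|\leq C\beta_k,\qquad|\nabla h_k|\leq C\beta_k.
\end{equation}
\end{prop}

\step{\ref{sec:split}.1} We show that $(\Delta\uk)$ is bounded in $L^1_{loc}(\Omega)$. Let $A$ be the set of points of $\Omega$ having a neighborhood on which $(\Delta\uk)$ is bounded in $L^1$. It is open and contains $\omega_0$. Let $x\in\overline A\cap\Omega$ and $B_{3r}(x)\subset\subset\Omega$. Pick $y\in A\cap B_r(x)$ and $s\in(0,r)$ such that $(\Delta\uk)$ is bounded in $L^1(B_s(y))$. For $k$ large, $\Delta\uk$ is superharmonic in $B_{3r}(x)$ by $(E)$, so its average on $B_{2r}(y)$ is at most its average on $B_s(y)$. Its negative part is controlled by \eqref{hyp:delta}. Hence $(\Delta\uk)$ is bounded in $L^1(B_{2r}(y))$, and $x\in A$. By connectedness, $A=\Omega$.

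Now take $\eta\in C_c^\infty(\Omega)$ with $\eta\geq0$ and $\eta=1$ on $D$. For $k$ large,
$$\int_Df_k\,dx\leq\int_\Omega\eta\,\Delta^2\uk\,dx=\int_\Omega\Delta\eta\,\Delta\uk\,dx\leq C.$$

\step{\ref{sec:split}.2} We prove \eqref{est:h}. By Fubini's theorem, the function
$$\Delta w_k(x)=\frac1{4\pi^2}\int_D\frac{f_k(y)}{|x-y|^2}\,dy$$
is bounded in $L^1(D)$. Thus the harmonic functions $\Delta h_k$ are bounded in $L^1(D)$, hence locally uniformly in $D$. Also $h_k\leq\uk\leq e^{4\uk}$, so $(h_k)_+$ is bounded in $L^1(D)$. Fix $r>0$ smaller than the distance from $K$ to $\partial D$. For $x\in K$, the mean value formula for biharmonic functions reads
$$\frac1{|B_r|}\int_{B_r(x)}h_k\,dy=h_k(x)-\frac{r^2}{12}\Delta h_k(x)=h_k(x)+O(1).$$
This gives $h_k(x)\leq C$. Together with the interior gradient estimate for biharmonic functions, it also gives
$$|\nabla h_k(x)|\leq C\int_{B_r(x)}|h_k|\,dy=C\int_{B_r(x)}\big(2(h_k)_+-h_k\big)\,dy\leq C(1+|h_k(x)|).$$
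So $\ln(1+|h_k|)$ is locally Lipschitz in $D$, uniformly in $k$. As $D$ is connected, its oscillation on each compact set is bounded. Then \eqref{est:h} holds with $\beta_k=1+|h_k(p)|$, where $p$ is any fixed point of $D$.\hfill$\Box$

\section{Construction of the bubbles}\label{sec:bubbles}
We call \emph{bubble} a sequence of points $(x_k)$ converging to a point of $D$, such that $\mk:=e^{-\uk(x_k)}\to0$ and such that the functions
$$v_k(z):=\uk(x_k+\mk z)-\uk(x_k)$$
are bounded from above on each ball of $\rn$ as $k\to+\infty$. For a bubble $(\xik)$ we write $\mik$ and $v_{i,k}$, and we denote its limit point by $x_i$.

\begin{prop}\label{prop:bubbles}
Along a subsequence, there are $N\geq0$ bubbles $(x_{1,k}),\dots,(x_{N,k})$ with the following properties.
\begin{itemize}
\item[(a)] For each $i$, we have $\beta_k\leq C\ln\frac1{\mik}$, and $v_{i,k}$ converges in $C^0_{loc}(\rn)$ to a function $v_i$ with $\int_{\rn}e^{4v_i}\,dz=16\pi^2$.
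\item[(b)] For $i\neq j$, we have $|\xik-x_{j,k}|/(\mik+\mu_{j,k})\to+\infty$.
\item[(c)] The functions $d_ke^{\uk}$ are uniformly bounded on each compact subset of $D$, where $d_k(x):=\min\{1,|x-x_{1,k}|,\dots,|x-x_{N,k}|\}$.
\end{itemize}
\end{prop}

The first two steps show that any bubble $(x_k)$ satisfies (a) along a subsequence.

\step{\ref{sec:bubbles}.1 (Convergence)} We have $f_k\leq C\mk^{-4}$ on $B_{\mk}(x_k)$, and therefore
$$w_k(x_k)\leq\Vert f_k\Vert_{1}\ln\frac L{\mk}+\frac{C}{\mk^{4}}\int_{B_{\mk}(x_k)}\ln\frac{\mk}{|x_k-y|}\,dy\leq C\ln\frac1{\mk}.$$
Since $h_k(x_k)=\ln\frac1{\mk}-w_k(x_k)$, we deduce from \eqref{est:h} that $\beta_k\leq C\ln\frac1{\mk}$.

Let $g_k(y)=\mk^4f_k(x_k+\mk y)$. These functions are bounded in $L^1(\rn)$. On any given ball and for $k$ large, they equal $(1+o(1))e^{4v_k}$, so they are also locally uniformly bounded. Differentiating \eqref{def:split} and using \eqref{est:h}, we find
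\begin{equation}\label{eq:gradvk}
\nabla v_k(z)=-\frac1{8\pi^2}\int_{\rn}\frac{z-y}{|z-y|^2}\,g_k(y)\,dy+O\Big(\mk\ln\frac1{\mk}\Big)
\end{equation}
locally uniformly in $z$. Hence $\nabla v_k$ is locally uniformly bounded. As $v_k(0)=0$, a subsequence converges in $C^0_{loc}(\rn)$ to some $v$. Then $g_k\to e^{4v}$ locally uniformly, and $M:=\int_{\rn}e^{4v}\,dz\in(0,+\infty)$ by Fatou's lemma. For $|z|\leq R/2$, the region $|y|>R$ contributes $O(1/R)$ to the integral in \eqref{eq:gradvk}, uniformly in $k$. So we may pass to the limit locally uniformly: $v\in C^1(\rn)$ and
\begin{equation}\label{eq:gradv}
\nabla v(z)=-\frac1{8\pi^2}\int_{\rn}\frac{z-y}{|z-y|^2}\,e^{4v(y)}\,dy.
\end{equation}

\step{\ref{sec:bubbles}.2 (Energy)} We show that $M=16\pi^2$. Let $\eta\in C_c^\infty(\rn)$ be equal to $1$ near $0$, and let $X_R(z)=\eta(z/R)z$. We integrate by parts, insert \eqref{eq:gradv}, and symmetrize the resulting double integral, which converges absolutely:
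\begin{align*}
\int_{\rn}(\operatorname{div}X_R)\,e^{4v}\,dz&=-4\int_{\rn}(X_R\cdot\nabla v)\,e^{4v}\,dz\\
&=\frac1{4\pi^2}\iint\frac{(X_R(z)-X_R(y))\cdot(z-y)}{|z-y|^2}\,e^{4v(z)}e^{4v(y)}\,dy\,dz.
\end{align*}
The Lipschitz constant of $X_R$ does not depend on $R$. Letting $R\to+\infty$, dominated convergence gives $4M=M^2/(4\pi^2)$, that is, $M=16\pi^2$.

\step{\ref{sec:bubbles}.3 (Selection)} If $N$ bubbles satisfy (a) and (b) along a subsequence, then for each $R$ the balls $B_{R\mik}(\xik)$ are eventually disjoint, and so $16\pi^2N\leq\sup_k\Vert f_k\Vert_1$. We may therefore choose a subsequence and such a family, possibly empty, for which $N$ is maximal. We show that (c) holds.

Suppose that it fails on a compact set $K$. Take an open set $\omega$ with $K\subset\omega\subset\subset D$, and let
$$\rho_k(x)=\min\{d_k(x),\operatorname{dist}(x,\rn\setminus\omega)\}.$$
Let $y_k$ maximize $\rho_ke^{\uk}$ on $\overline\omega$, and set $\nu_k=e^{-\uk(y_k)}$. Along a subsequence, $(y_k)$ converges and $\rho_k(y_k)/\nu_k\to+\infty$. In particular $\nu_k\to0$. Since $\rho_k$ is $1$-Lipschitz, maximality gives $\uk\leq\uk(y_k)+\ln2$ on $B_{\rho_k(y_k)/2}(y_k)$. So $(y_k)$ is a bubble, and it satisfies (a) after a further extraction.

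For each $i$, let $z_k=(y_k-\xik)/\mik$. Then
$$|z_k|\,e^{v_{i,k}(z_k)}=\frac{|y_k-\xik|}{\nu_k}\geq\frac{\rho_k(y_k)}{\nu_k}\to+\infty.$$
As $v_{i,k}$ is locally bounded from above, this forces $|z_k|\to+\infty$. Thus (b) still holds when $(y_k)$ is added to the family, which contradicts the maximality of $N$.\hfill$\Box$

\section{The pointwise estimate}\label{sec:decay}
We keep the subsequence and the bubbles of Proposition \ref{prop:bubbles}.

\begin{prop}\label{prop:decay}
There are $\delta\in(0,1)$ and $C>0$ such that, for $k$ large and all $i\in\{1,\dots,N\}$,
\begin{equation}\label{est:decay}
e^{4\uk(x)}\leq\frac{C\mik^2}{(\mik+|x-\xik|)^6}\qquad\hbox{whenever }|x-\xik|=d_k(x)\leq\delta.
\end{equation}
\end{prop}

Fix $\delta_0\in(0,1)$ such that $K:=\bigcup_i\overline B_{3\delta_0}(x_i)\subset D$. By (a), we can fix $R\geq1$ such that, for $k$ large and all $i$,
\begin{equation}\label{eq:mass}
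\int_{B_{R\mik}(\xik)}f_k\,dy\geq14\pi^2.
\end{equation}
We write $a=\xik$ and $\mu=\mik$, and we consider $x$ with $d:=|x-a|=d_k(x)\leq\delta_0$. For $k$ large, $B_{2\delta_0}(a)\subset K$. If $d\leq2R\mu$, then $e^{4\uk(x)}\leq C\mu^{-4}$ by (a), and \eqref{est:decay} holds. So we assume that $d>2R\mu$.

\step{\ref{sec:decay}.1 (The potential)} By \eqref{def:split},
$$w_k(x)-w_k(a)=\frac1{8\pi^2}\int_{\rn}\ln\frac{|a-y|}{|x-y|}\,f_k(y)\,dy.$$
We bound the right-hand side from above on three disjoint regions.
\begin{itemize}
\item On $B_{R\mu}(a)$, the logarithm is at most $\ln(2R\mu/d)$, which is negative. By \eqref{eq:mass}, this region contributes at most $\frac74\ln(2R\mu/d)$.
\item On $B_{d/2}(x)$, we have $d_k\geq d/2$ because $d_k(x)=d$. Hence $f_k\leq Cd^{-4}$ by (c), and this region contributes at most
$$\frac C{d^4}\int_{B_{d/2}(x)}\ln\frac{2d}{|x-y|}\,dy\leq C.$$
\item Elsewhere, $|a-y|\leq|x-y|+d\leq3|x-y|$, and the contribution is at most $\Vert f_k\Vert_1\ln3\leq C$.
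\end{itemize}
Altogether,
\begin{equation}\label{est:w}
w_k(x)-w_k(a)\leq-\frac74\ln\frac d\mu+C.
\end{equation}

\step{\ref{sec:decay}.2 (The biharmonic part)} By \eqref{est:h} and (a), there is $C_1>0$ such that $|\nabla h_k|\leq C_1\ln\frac1\mu$ on $K$. Let $\delta=\min\{\delta_0,\frac1{4C_1}\}$. If $d\leq\delta$, then
\begin{equation}\label{est:hdiff}
h_k(x)-h_k(a)\leq C_1d\ln\frac1\mu=C_1d\ln\frac d\mu+C_1d\ln\frac1d\leq\frac14\ln\frac d\mu+C_1.
\end{equation}
We add \eqref{est:w} and \eqref{est:hdiff}. Since $\uk(a)=\ln\frac1\mu$, we get
$$\uk(x)\leq\ln\frac1\mu-\frac32\ln\frac d\mu+C.$$
This means that $e^{4\uk(x)}\leq C\mu^2d^{-6}$, and \eqref{est:decay} follows because $d>\mu$.\hfill$\Box$

\section{Proof of Theorems \ref{th:robert} and \ref{th:main}}\label{sec:proof}
We first prove the alternative of Theorem \ref{th:main} on $D$, with the set $S_D=\{x_1,\dots,x_N\}$. By (c), the sequence $(f_k)$ is locally uniformly bounded in $D\setminus S_D$, and it is bounded in $L^1$. The standard estimates for potentials then give
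\begin{equation}\label{est:wout}
(w_k)\hbox{ is bounded in }C^{3,1/2}_{loc}(D\setminus S_D).
\end{equation}
Along a subsequence, either $(\beta_k)$ is bounded or $\beta_k\to+\infty$.

\step{\ref{sec:proof}.1 (Compactness)} Assume that $(\beta_k)$ is bounded. By \eqref{est:h}, the biharmonic functions $h_k$ are locally uniformly bounded in $D$, and so are their derivatives. If $N\geq1$, take $x\in D\setminus S_D$ with $|x-x_1|<\delta$. Then \eqref{est:decay} gives $\uk(x)\to-\infty$, which contradicts $\uk\geq h_k$. So $S_D$ is empty. By \eqref{est:wout}, a subsequence of $(\uk)$ converges in $C^3_{loc}(D)$.

\step{\ref{sec:proof}.2 (Quantization)} Assume that $\beta_k\to+\infty$. By \eqref{est:h}, $h_k\to-\infty$ locally uniformly in $D$. By \eqref{est:wout}, $\uk\to-\infty$ locally uniformly in $D\setminus S_D$.

Let $\varphi\in C^0_c(D)$ and $R>0$. For $k$ large, the balls $B_{R\mik}(\xik)$ are disjoint by (b), and they are contained in $\{d_k\leq\delta\}$. By \eqref{est:decay}, the integral of $f_k$ over the rest of $\{d_k\leq\delta\}$ is at most
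$$C\sum_{i=1}^N\int_{|x-\xik|\geq R\mik}\frac{\mik^2}{|x-\xik|^6}\,dx\leq\frac C{R^2},$$
with $C$ independent of $R$. On $\{d_k>\delta\}\cap\operatorname{supp}\varphi$, we have $f_k\to0$ uniformly. Using (a) on the balls, we obtain
$$\limsup_{k\to+\infty}\left|\int_D\varphi f_k\,dx-\sum_{i=1}^N\varphi(x_i)\int_{B_R(0)}e^{4v_i}\,dz\right|\leq\frac{C\Vert\varphi\Vert_\infty}{R^2}.$$
Letting $R\to+\infty$ yields $f_k\,dx\rightharpoonup16\pi^2\sum_{i=1}^N\delta_{x_i}$ on $D$. This is (ii) on $D$, where $\alpha_x$ is the number of indices $i$ such that $x_i=x$.

\step{\ref{sec:proof}.3 (Conclusion)} Exhaust $\Omega$ by an increasing sequence of domains $D_j\subset\subset\Omega$. Along a diagonal subsequence, (i) or (ii) holds on each $D_j$. The same alternative holds for all $j$, since the two exclude each other on $D_1$. In case (i), $(\uk)$ converges in $C^3_{loc}(\Omega)$, and the limit is smooth by elliptic regularity. In case (ii), the limit measures agree on overlaps, and (ii) holds on $\Omega$ with $S=\bigcup_jS_{D_j}$. Under \eqref{hyp:energy}, the limit measure has total mass at most $\Lambda$, so $S$ has at most $\Lambda/(16\pi^2)$ points. This proves Theorem \ref{th:main}.

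Finally, if $(\uk)$ is not relatively compact in $C^3_{loc}(\Omega)$, it has a subsequence with no convergent subsequence. Applying Theorem \ref{th:main} to it gives case (ii) of Theorem \ref{th:robert}.\hfill$\Box$

\end{document}
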